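\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\gev}{\,\mathrm{GeV}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Masses of a Fourth Generation with Any Number of Higgs Doublets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive upper limits on the quark masses of a sequential fourth
generation from tree-level unitarity and the measured couplings of the
$125\gev$ Higgs boson. The limits hold for any number of scalar doublets
and singlets, any scalar potential, and arbitrary complex Yukawa matrices,
and they involve no prior. We find that the lighter new quark must lie below
$198\gev$, or below $189\gev$ if the measured top coupling is also used.
Searches for quarks that decay by $W$ emission exclude such masses, so
adding doublets and singlets cannot rescue a perturbative fourth generation
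with those decays. We then examine natural flavor conservation, where the
new down-type quark must lie below $111\gev$. In the type II model, either
that quark or the new charged lepton must lie below $96\gev$.
\end{abstract}

\maketitle

\section{INTRODUCTION}

A sequential fourth generation (4G) takes its mass from electroweak symmetry
breaking, and so does not decouple~\cite{reviews}. With one Higgs doublet,
its quarks $t_4$ and $b_4$ roughly triple the amplitude for $gg\to h$. The
first measurements of the Higgs boson excluded that model~\cite{SM4}.

A larger scalar sector can hide the new quarks~\cite{HeValencia,BarShalom}.
Bellantoni, Erler, Heckman and Ramirez-Homs~\cite{BEHR} sampled 4G spectra
in a type II two Higgs doublet model, weighting them by the oblique
parameters and the early Higgs rates. They found acceptable spectra with
both quarks above $280\gev$, usually split by less than $M_W$. Their
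probabilities depend on a prior, and they chose not to require perturbative
4G Yukawa couplings. Das, Kundu and Saha~\cite{Das} later showed that the 4G
loops cancel if $h$ couples with opposite signs to up-type and down-type
fermions. Kang, Qian, Song and Yoon~\cite{Kang} noted that in this
wrong-sign limit the measured $hVV$ coupling is in tension with a
perturbative $b_4$ coupling. They excluded the limit at leading order from
searches for $H\to ZZ$, using benchmark fermion masses and restrictions on
the scalar spectrum. Their argument is specific to that model. It does not
cover further doublets, singlets, other Yukawa patterns or $CP$ violation.

Unitarity offers a route that does not involve the scalar spectrum.
Chanowitz, Furman and Hinchliffe~\cite{CFH} showed that a degenerate quark
doublet of mass $m$ has a $J=0$ amplitude $|a_0|=5G_Fm^2/(4\sqrt2\pi)$. This
gives $m\le552\gev$ for $|a_0|\le1$, and $m\le390\gev$ for $|a_0|\le1/2$.
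The calculation has been extended to mixing with the third
generation~\cite{Dighe}, to type II couplings at given
$\tan\beta$~\cite{Dawson}, and to generic Yukawa theories~\cite{Allwicher}.
It has also been used against chiral leptons coupled to a single
doublet~\cite{Barducci}.

Here we show that the Higgs data lower the $390\gev$ limit by a factor of
two for all doublet and singlet sectors at once. Suppressing $gg\to h$
requires other scalars to supply most of the 4G quark mass. The measured
$hWW$ coupling leaves those scalars little of the vacuum expectation value,
so their Yukawa couplings must be large. The sum rules behind this reasoning
are known~\cite{GHW,Bento}. Our contribution is the inequality
(\ref{eq:master}), which joins them to coupled-channel unitarity for
arbitrary flavor structure, and the mass limits that follow from it.

Section~\ref{sec:general} derives the inequality and applies it to a general
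scalar sector. Section~\ref{sec:two} specializes to natural flavor
conservation, which includes the models of Refs.~\cite{BEHR,Das,Kang}. We
summarize in Section~\ref{sec:sum}.

\section{\label{sec:general}GENERAL SCALAR SECTOR}

\subsection{Method}

We make the following assumptions.
\begin{itemize}
\item The theory is renormalizable, with the Standard Model gauge group and
four sequential generations. The neutrino masses are unrestricted.
\item The scalars are colorless and the vacuum preserves electric charge.
Their number, representations and potential are otherwise arbitrary.
\item The tree-level $J=0$ amplitudes have eigenvalues $|a_0|\le1/2$. As in
Refs.~\cite{CFH,Allwicher}, they are evaluated at energies above all masses,
with gauge couplings neglected.
\end{itemize}
All Higgs couplings are taken at leading order.

\emph{Higgs couplings.} Only doublets $\Phi_j$ of hypercharge $1/2$ can give
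mass to the charged fermions:
\begin{align}
-{\cal L}=\sum_j\big(&\bar QY_u^j\tilde\Phi_ju_R+\bar QY_d^j\Phi_jd_R
\nonumber\\
&+\bar LY_e^j\Phi_je_R\big)+\mathrm{h.c.}
\label{eq:yuk}
\end{align}
Let $p$ and $r$ be unit vectors in left- and right-handed flavor space. We
associate with them a complex vector $z$, with components
\begin{equation}
z^j=p^\dagger Y_u^jr,\quad (p^\dagger Y_d^jr)^*,\quad(p^\dagger Y_e^jr)^*
\end{equation}
for up-type quarks, down-type quarks and charged leptons, respectively. For
a mass eigenstate $f$ we call this vector $z_f$. In all three cases the
coefficient of $\bar ff$ in Eq.~(\ref{eq:yuk}) is
$\sum_j\re(z_f^{j*}\Phi_j^0)$, and its vacuum value is $m_f$.

Now consider the real vector space of canonically normalized neutral scalar
fields, and write $\Phi_j^0=(\rho_j+i\eta_j)/\sqrt2$. The observed boson $h$
is a unit vector $\bm n$ in this space. Define $\bm k_f$ to have components
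\begin{equation}
\frac{v}{\sqrt2\,m_f}\,\big(\re z_f^j,\ \im z_f^j\big)
\label{eq:kdef}
\end{equation}
along $(\rho_j,\eta_j)$, and no others. Here $v=246.2\gev$. The scalar
$h\bar ff$ coupling is then $\kappa_fm_f/v$, with
$\kappa_f=\bm k_f\cdot\bm n$. A pseudoscalar coupling may also be present.

A multiplet with isospin $I_i$, hypercharge $Y_i$ and vacuum vector
$\bm v_i$ contributes $g^2c_i|\bm v_i|^2/4$ to $M_W^2$, where
$c_i=2[I_i(I_i+1)-Y_i^2]$. Thus $v^2=\sum_ic_i|\bm v_i|^2$. Define
\begin{equation}
\bm w=\frac1v\sum_ic_i\bm v_i,\qquad \omega=|\bm w|^2 .
\end{equation}
Differentiating $M_W^2$ along $\bm n$ gives the $hWW$ coupling relative to
the Standard Model, $\kappa_W=\bm w\cdot\bm n$. Doublets have $c_i=1$ and
singlets have $c_i=0$, so $\omega=1$ if only these acquire vacuum values.
For any representations, the expression for $m_f$ gives the sum
rule~\cite{GHW}
\begin{equation}
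\bm k_f\cdot\bm w=1 .
\end{equation}

Choose weights $a_f\ge0$ and set
\begin{equation}
\bm g=\sum_fa_f\bm k_f,\quad\sigma=\sum_fa_f,\quad\gamma=\sum_fa_f\kappa_f .
\end{equation}
The parts of $\bm g$ and $\bm n$ orthogonal to $\bm w$ have inner product
$\gamma-\sigma\kappa_W/\omega$. Their squared lengths are
$|\bm g|^2-\sigma^2/\omega$ and $1-\kappa_W^2/\omega$. The Cauchy--Schwarz
inequality therefore gives
\begin{equation}
|\bm g|^2\ge F(\sigma,\gamma)\equiv\frac{\sigma^2}{\omega}
+\frac{(\kappa_W\sigma-\omega\gamma)^2}{\omega(\omega-\kappa_W^2)} .
\label{eq:F}
\end{equation}
If $\kappa_W^2=\omega$, it instead forces $\omega\gamma=\kappa_W\sigma$. For
$\omega=1$ that is the excluded single doublet pattern. When $\kappa_W>0$
and $\kappa_W\sigma\ge\omega\gamma$, the function $F$ increases with
$\sigma$ and $\kappa_W$ and decreases with $\gamma$.

\emph{Scattering matrix.} For each choice of $(p,r)$, form the neutral,
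color-singlet, $J=0$ fermion--antifermion state that can annihilate into the
$\Phi_j^0$. Both helicities are positive for up-type quarks. Both are
negative for down-type quarks and charged leptons.

Let ${\cal M}$ be $-16\pi$ times the $J=0$ amplitude matrix on these states.
It is Hermitian, and by assumption its expectation value in any normalized
state is at most $8\pi$. At high energy the spinor products cancel the
scalar propagator in each diagram, so the amplitudes are isotropic. With a
suitable phase for each state,
\begin{equation}
{\cal M}_{ff'}=\sqrt{N_fN_{f'}}\;z_f^\dagger z_{f'}+X_{ff'} ,
\label{eq:M}
\end{equation}
where $N_f$ is the number of colors. The first term is $s$-channel
annihilation, and $X$ is scalar exchange in a crossed channel.

A crossed exchange flips both helicities, so it can only connect an up-type
state to a down-type or lepton state. The lepton case would need a colored
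scalar. Hence $X$ is nonzero only between an up-type state $(p,r)$ and a
down-type quark state $(p',r')$. There it comes from the charged members of
the doublets, with color factor one. At fixed $r$ and $r'$, define
\begin{equation}
E(p,p')=\sum_j(p^\dagger Y_u^jr)\,(p'^\dagger Y_d^jr') .
\end{equation}
Charged exchange interchanges the two left-handed flavors, so
\begin{equation}
z_d^\dagger z_u=E(p,p'),\qquad |X_{du}|=|E(p',p)| .
\end{equation}

\emph{The crossed term.} The entries of $X$ involve flavor-changing
couplings, which might be chosen to cancel the first term of
Eq.~(\ref{eq:M}). Unitarity itself limits such a cancellation. We claim that
every entry satisfies
\begin{equation}
|X_{du}|\le 8\pi/5 .
\label{eq:X}
\end{equation}

To prove this, restrict ${\cal M}$ to the two states above. The largest
eigenvalue of a Hermitian $2\times2$ matrix is at least the mean of its
diagonal entries plus the modulus of its off-diagonal entry. The mean is
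$\frac32(|z_u|^2+|z_d|^2)\ge3|E(p,p')|$. The modulus is at least
$3|E(p,p')|-|E(p',p)|$. It follows that
\begin{equation}
6|E(p,p')|-|E(p',p)|\le8\pi .
\label{eq:six}
\end{equation}
The states $(p',r)$ and $(p,r')$ must also obey unitarity, whether or not
they are mass eigenstates. Thus Eq.~(\ref{eq:six}) also holds with $p$ and
$p'$ interchanged. In the version whose first term contains the larger of
the two moduli, the left side is at least five times that modulus. This
proves Eq.~(\ref{eq:X}).

\emph{The inequality.} The states built from distinct mass eigenstates are
orthonormal. Take the trial vector with components $a_f/(\sqrt{N_f}\,m_f)$.
Let $\Sigma_u$ and $\Sigma_d$ be the sums of $a_f/m_f$ over up-type and
down-type quarks. Equations~(\ref{eq:M}) and (\ref{eq:X}) give
\begin{equation}
\Big|\sum_f\frac{a_fz_f}{m_f}\Big|^2-\frac23\,\frac{8\pi}{5}\,
\Sigma_u\Sigma_d\le8\pi\sum_f\frac{a_f^2}{N_fm_f^2}.
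\end{equation}
By Eq.~(\ref{eq:kdef}), the first term is $2|\bm g|^2/v^2$. Combining this
with Eq.~(\ref{eq:F}), we obtain for all $a_f\ge0$
\begin{equation}
\boxed{\;F(\sigma,\gamma)\le M_0^2\Big[\sum_f\frac{3a_f^2}{N_fm_f^2}
+\frac25\,\Sigma_u\Sigma_d\Big]\;}
\label{eq:master}
\end{equation}
where $M_0=v\sqrt{4\pi/3}=503.9\gev$. No scalar mass, quark mixing angle or
$CP$ phase appears.

\emph{Experimental input.} A quark contributes $\kappa_fA_f$ to the
$CP$-even $hgg$ amplitude, where~\cite{HHG}
\begin{align}
A_f&=3\int_0^1\!dx\int_0^{1-x}\!dy\,\frac{1-4xy}{1-4xy\,\tau}\nonumber\\
&=1+\frac{7\tau}{30}+\frac{2\tau^2}{21}+\dots,\qquad
\tau=\frac{m_h^2}{4m_f^2}.
\end{align}
Flavor-changing couplings do not enter. We take both 4G quarks to be heavier
than $m_h/2$, since otherwise our limits on the lighter one hold trivially.
Then $A_f\ge1$, and $A_f$ decreases with $m_f$. The quantity
$\mu_f\equiv m_f/A_f$ therefore increases with $m_f$.

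We use $m_h=125.1\gev$ and $(m_t,m_b,m_c)=(172.5,4.8,1.5)\gev$, and neglect
the lighter quarks. Then $A_t=1.032$, $A_b=-0.063+0.090i$ and
$A_c=-0.014+0.012i$. The Standard Model amplitude has modulus $0.961$. The
imaginary part of the amplitude and any $CP$-odd amplitude only add to the
rate. The effective gluon coupling $\kappa_g$ therefore obeys
\begin{align}
G&\equiv A_t\kappa_t+A_{t_4}\kappa_{t_4}+A_{b_4}\kappa_{b_4}\nonumber\\
&\le0.962\,\kappa_g+0.063\,|\kappa_b|+0.014\,|\kappa_c| .
\label{eq:G}
\end{align}

We need fits in which the gluon and photon couplings are free parameters.
The Run 2 fits of 2022 give~\cite{Nature,PDG}
\begin{center}
\begin{tabular}{ccc}
 & ATLAS & CMS\\ \hline
$\kappa_W$ & $1.05\pm0.06$ & $1.02\pm0.08$\\
$\kappa_g$ & $0.95\pm0.07$ & $0.92\pm0.08$\\
$\kappa_t$ & $0.94\pm0.11$ & $1.01\pm0.11$\\
$|\kappa_b|$ & $0.89\pm0.11$ & $0.99\pm0.16$
\end{tabular}
\end{center}
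We adopt $\kappa_W\ge0.93$, $\kappa_g\le1.10$ and $|\kappa_b|\le1.2$, and
allow $|\kappa_c|$ to be as large as 4. With Eq.~(\ref{eq:G}), this gives
\begin{equation}
\kappa_W\ge0.93,\qquad G\le1.2 .
\label{eq:box1}
\end{equation}
Where stated, we also use
\begin{equation}
\kappa_t\ge0.7,\qquad|\kappa_b|\ge0.7 .
\label{eq:box2}
\end{equation}
Each limit on a tabulated coupling is more than two standard deviations from
the uncorrelated average of the two experiments. We assign no joint
confidence level, and we neglect the effect of 4G loops on acceptances and
on $gg\to Zh$.

Newer combinations~\cite{new} can be substituted directly into
Eq.~(\ref{eq:master}). The newer ATLAS analysis has a mild deficit in
$t\bar th$, which is one reason to give a limit that does not use
$\kappa_t$.

Undetected Higgs decays do not weaken the argument for $\omega=1$. To keep
the observed rates fixed, they require all couplings to grow by a common
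factor, and this increases $F$.

\subsection{Results}

We first set $\omega=1$, which covers any number of doublets and singlets.
Choose $a_f=A_f$ for $t$, $t_4$ and $b_4$, and all other weights zero. Then
$\gamma=G$ and $\sigma\ge3.032$. Equation~(\ref{eq:box1}) and the
monotonicity of $F$ give
\begin{equation}
F\ge3.032^2+\frac{(0.93\times3.032-1.2)^2}{1-0.93^2}>28.6 .
\end{equation}
The allowed part of the quark mass plane is thus contained in
\begin{align}
\frac1{\mu_t^2}+\frac1{\mu_{t_4}^2}+\frac1{\mu_{b_4}^2}
+\frac{2}{5\mu_{b_4}}\Big(\frac1{\mu_t}+\frac1{\mu_{t_4}}\Big)
>\frac{28.6}{M_0^2}.
\label{eq:regionA}
\end{align}
Let $\mu$ be the smaller of $\mu_{t_4}$ and $\mu_{b_4}$. With
$\mu_t=167.1\gev$, Eq.~(\ref{eq:regionA}) implies
\begin{equation}
9.10+\frac{608\gev}{\mu}+\Big(\frac{780.7\gev}{\mu}\Big)^2>28.6 ,
\end{equation}
so $\mu<193.1\gev$. At this point $A_f=1.024$, and we find
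\begin{equation}
\min(m_{t_4},m_{b_4})<198\gev .
\label{eq:limitA}
\end{equation}
Nothing has been assumed about the size, sign or phase of the top coupling.
In particular, Eq.~(\ref{eq:limitA}) covers the possibility that a negative
$\kappa_t$ cancels part of the 4G loops.

If $\kappa_t\ge0.7$ is imposed, we may drop the top quark from the trial
state. Then $\sigma\ge2$ and $\gamma=G-A_t\kappa_t\le0.478$, so $F>18.1$ and
\begin{equation}
\frac1{\mu_{t_4}^2}+\frac1{\mu_{b_4}^2}+\frac{2}{5\mu_{t_4}\mu_{b_4}}
>\frac{18.1}{M_0^2}.
\label{eq:regionB}
\end{equation}
This gives $\mu<183.6\gev$ and
\begin{equation}
\min(m_{t_4},m_{b_4})<189\gev .
\label{eq:limitB}
\end{equation}

Table~\ref{tab} shows how the limits depend on $\kappa_W$. The weaker
criterion $|a_0|\le1$ doubles $M_0^2$. It raises Eq.~(\ref{eq:limitB}) to
$263\gev$, and Eq.~(\ref{eq:limitA}) to about $410\gev$.

\begin{table}[t]
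\caption{\label{tab}Upper limits in GeV, rounded up, for $\omega=1$ and
$G\le1.2$. The middle columns bound the lighter 4G quark in a general model.
The last bounds $b_4$ under the assumptions of Section~\ref{sec:two}. A dash
means that no mass above $m_h/2$ is allowed.}
\begin{ruledtabular}
\begin{tabular}{cccc}
$\kappa_W\ge$ & any $\kappa_t$ & $\kappa_t\ge0.7$ & $m_{b_4}$\\ \hline
0.85 & 347 & 259 & 163\\
0.90 & 252 & 220 & 133\\
0.93 & 198 & 189 & 111\\
0.95 & 162 & 163 & 94\\
0.98 & 102 & 111 & --
\end{tabular}
\end{ruledtabular}
\end{table}

These limits lie below the direct ones. For quarks that decay promptly by
$W$ emission, Tevatron data require masses above about $280\gev$ whatever
the mixing angles~\cite{Flacco}. This is the lower limit adopted in
Ref.~\cite{BEHR}. The LHC limit for decays to $W$ and a light quark is near
$700\gev$~\cite{ATLASWq}. Under our assumptions, a fourth generation with
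these decays is therefore excluded for every doublet and singlet sector.
Given Eq.~(\ref{eq:box2}), this remains true for $|a_0|\le1$.

The inequality (\ref{eq:master}) can be saturated. Following
Ref.~\cite{HeValencia}, let a doublet $\Phi_2$ give a common mass $m$ to
unmixed 4G quarks. Let $\Phi_1$ give all other masses, and let $h$ lie
entirely in $\Phi_1$. Then $\kappa_{t_4}=\kappa_{b_4}=0$ and
$v_2=v\sqrt{1-\kappa_W^2}$. The unitarity condition on the 4G quarks is that
of Ref.~\cite{CFH} with $v$ replaced by $v_2$:
\begin{equation}
m^2\le\tfrac35M_0^2\,(1-\kappa_W^2).
\end{equation}
This is exactly Eq.~(\ref{eq:master}) with $a_{t_4}=a_{b_4}=1$. For
$\kappa_W=0.93$, the model has $\kappa_t=\kappa_b=\kappa_g=1.075$. It
satisfies Eqs.~(\ref{eq:box1}) and (\ref{eq:box2}) and admits $m=143\gev$.
Fermion--antifermion unitarity and these inputs alone therefore cannot
remove the low-mass window.

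Larger multiplets enter only through $\omega$. Suppose that both quarks are
heavier than $280\gev$, and use the weights that led to
Eq.~(\ref{eq:regionB}). The right side of Eq.~(\ref{eq:master}) is then less
than $7.97$. For $\omega\le1.17$, monotonicity and Eq.~(\ref{eq:F}) give
\begin{equation}
F\ge0.478^2+\frac{(2-0.93\times0.478)^2}{\omega-0.93^2}>8.1 .
\end{equation}
Such quarks therefore require $\omega>1.17$. In the Georgi--Machacek
model~\cite{GM} with any number of added doublets,
$\omega=1+2\sin^2\theta_H$, where $\sin^2\theta_H$ is the triplet share of
$M_W^2$. The requirement becomes $\sin\theta_H>0.29$.

\section{\label{sec:two}TWO HIGGS DOUBLET SCENARIOS}

\subsection{Method}

We now impose $CP$ conservation and natural flavor conservation~\cite{GW}.
One doublet gives mass to all up-type quarks, and one gives mass to all
down-type quarks. Further doublets and singlets may be present, and
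$\omega=1$. Equation~(\ref{eq:kdef}) now gives $\bm k_{t_4}=\bm k_t$ and
$\bm k_{b_4}=\bm k_b$, so the couplings of the new quarks to $h$ are those
of $t$ and $b$.

We use Eqs.~(\ref{eq:box1}) and (\ref{eq:box2}), but need only the modulus
of $\kappa_t$. Indeed, with the top quark alone, Eq.~(\ref{eq:master}) reads
$F(1,\kappa_t)\le M_0^2/m_t^2<8.6$. A value $\kappa_t\le-0.7$ would violate
this, because
\begin{equation}
F(1,-0.7)\ge1+\frac{(0.93+0.7)^2}{1-0.93^2}>20.66 .
\label{eq:Fws}
\end{equation}

With $\kappa_t\ge0.7$, the gluon constraint becomes
\begin{equation}
1.2\ge G\ge2.032\times0.7+A_{b_4}\kappa_b ,
\end{equation}
which forces $\kappa_b<0$. Hence $\kappa_b\le-0.7$. This rules out any model
in which a single doublet gives all quark masses. It does not assume the
exact wrong-sign limit $\kappa_t=-\kappa_b=1$.

\subsection{Results}

Applying Eq.~(\ref{eq:master}) to $b_4$ alone and using Eq.~(\ref{eq:Fws}),
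we find
\begin{equation}
m_{b_4}\le\frac{M_0}{\sqrt{F(1,\kappa_b)}}<111\gev .
\label{eq:b4}
\end{equation}
For two doublets, this is the type II unitarity bound of
Ref.~\cite{Dawson}, evaluated at $|a_0|=1/2$ and with $\tan\beta$ eliminated
in favor of measured couplings. It turns the tension noted in
Ref.~\cite{Kang} into a limit that is independent of the scalar spectrum.

In the type II model the charged leptons share the down-type doublet, so
$\bm k_{\tau_4}=\bm k_b$. Choose $a_{b_4}=3m_{b_4}^2$ and
$a_{\tau_4}=m_{\tau_4}^2$. The two sides of Eq.~(\ref{eq:master}) are then
$\sigma^2F(1,\kappa_b)$ and $3M_0^2\sigma$, which gives
\begin{equation}
3m_{b_4}^2+m_{\tau_4}^2\le\frac{3M_0^2}{F(1,\kappa_b)}\le(192\gev)^2 .
\end{equation}
At least one of these two charged particles is therefore no heavier than
$96\gev$, and would have been pair produced at LEP II. If the limit
$m_{\tau_4}>100.8\gev$~\cite{L3} applies, then $m_{b_4}<95\gev$.

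We can also say how far the spectra studied earlier lie from
perturbativity. Restoring the dependence on $a_0$ in Eq.~(\ref{eq:b4}), any
point that satisfies our inputs has an eigenvalue
\begin{equation}
|a_0|>\frac12\Big(\frac{m_{b_4}}{111\gev}\Big)^2 .
\end{equation}
This exceeds 3 throughout the mass range sampled in Ref.~\cite{BEHR}. It
exceeds 10 at the benchmark mass $m_{b_4}=510\gev$ of Ref.~\cite{Das}.
Neither figure depends on the mass splittings or on cancellations in the
oblique parameters.

\section{\label{sec:sum}SUMMARY}

We have derived an inequality, Eq.~(\ref{eq:master}), that bounds chiral
fermion masses by the couplings of the observed Higgs boson for any
colorless scalar sector and any Yukawa matrices. With doublets and singlets,
it places the lighter 4G quark below $198\gev$, or below $189\gev$ when the
top coupling is used. With natural flavor conservation and $CP$
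conservation, it places $b_4$ below $111\gev$. Together with direct
searches, this extends the exclusion of a perturbative fourth generation
from particular one and two doublet models to all doublet and singlet
models in which the new quarks decay promptly by $W$ emission.

The argument is at leading order, and it does not exclude every fourth
generation. A quark below our limits could survive if nonstandard
decays~\cite{BarShalom} hid it from all searches, despite a pair production
rate comparable to or larger than that of the top quark. The other
possibilities are large triplet or higher vacuum values, new colored
particles~\cite{HeValencia} or gauge interactions, and strong coupling. The
low-mass window will narrow as $\kappa_W$ is measured more precisely. A
limit $\kappa_W\ge0.98$ would bring the general bound down to the LEP II
beam energy.

\begin{thebibliography}{99}

\bibitem{reviews} P.~H.~Frampton, P.~Q.~Hung and M.~Sher, Phys. Rep.
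{\bf 330}, 263 (2000); G.~D.~Kribs, T.~Plehn, M.~Spannowsky and
T.~M.~P.~Tait, Phys. Rev. D {\bf 76}, 075016 (2007).

\bibitem{SM4} A.~Djouadi and A.~Lenz, Phys. Lett. B {\bf 715}, 310 (2012);
O.~Eberhardt {\it et al.}, Phys. Rev. Lett. {\bf 109}, 241802 (2012);
E.~Kuflik, Y.~Nir and T.~Volansky, Phys. Rev. Lett. {\bf 110}, 091801
(2013).

\bibitem{HeValencia} X.-G.~He and G.~Valencia, Phys. Lett. B {\bf 707}, 381
(2012), arXiv:1108.0222.

\bibitem{BarShalom} S.~Bar-Shalom, M.~Geller, S.~Nandi and A.~Soni, Adv.
High Energy Phys. {\bf 2013}, 672972 (2013); M.~Geller, S.~Bar-Shalom and
G.~Eilam, Phys. Lett. B {\bf 715}, 121 (2012).

\bibitem{BEHR} L.~Bellantoni, J.~Erler, J.~J.~Heckman and E.~Ramirez-Homs,
Phys. Rev. D {\bf 86}, 034022 (2012), arXiv:1205.5580.

\bibitem{Das} D.~Das, A.~Kundu and I.~Saha, arXiv:1707.03000.

\bibitem{Kang} S.~K.~Kang, Z.~Qian, J.~Song and Y.~W.~Yoon,
arXiv:1810.05229.

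\bibitem{CFH} M.~S.~Chanowitz, M.~A.~Furman and I.~Hinchliffe, Nucl. Phys.
B {\bf 153}, 402 (1979).

\bibitem{Dighe} A.~Dighe, D.~Ghosh, R.~M.~Godbole and A.~Prasath, Phys.
Rev. D {\bf 85}, 114035 (2012).

\bibitem{Dawson} S.~Dawson and P.~Jaiswal, arXiv:1009.1099.

\bibitem{Allwicher} L.~Allwicher, P.~Arnan, D.~Barducci and M.~Nardecchia,
JHEP {\bf 10} (2021) 129.

\bibitem{Barducci} D.~Barducci, L.~Di~Luzio, M.~Nardecchia and C.~Toni,
arXiv:2311.10130.

\bibitem{GHW} J.~F.~Gunion, H.~E.~Haber and J.~Wudka, Phys. Rev. D
{\bf 43}, 904 (1991).

\bibitem{Bento} M.~P.~Bento, H.~E.~Haber, J.~C.~Rom\~ao and J.~P.~Silva,
JHEP {\bf 10} (2018) 143.

\bibitem{HHG} J.~F.~Gunion, H.~E.~Haber, G.~L.~Kane and S.~Dawson,
{\it The Higgs Hunter's Guide}, Front. Phys. {\bf 80}, 1 (2000).

\bibitem{Nature} ATLAS Collaboration, Nature {\bf 607}, 52 (2022); CMS
Collaboration, Nature {\bf 607}, 60 (2022).

\bibitem{PDG} S.~Navas {\it et al.} (Particle Data Group), Phys. Rev. D
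{\bf 110}, 030001 (2024), review ``Status of Higgs Boson Physics.''

\bibitem{new} CMS Collaboration, arXiv:2602.18611; ATLAS Collaboration,
arXiv:2608.07332.

\bibitem{Flacco} C.~J.~Flacco, D.~Whiteson, T.~M.~P.~Tait and
S.~Bar-Shalom, Phys. Rev. Lett. {\bf 105}, 111801 (2010); C.~J.~Flacco,
D.~Whiteson and M.~Kelly, Phys. Rev. D {\bf 83}, 114048 (2011).

\bibitem{ATLASWq} ATLAS Collaboration, Phys. Rev. D {\bf 92}, 112007
(2015).

\bibitem{GM} H.~Georgi and M.~Machacek, Nucl. Phys. B {\bf 262}, 463
(1985).

\bibitem{GW} S.~L.~Glashow and S.~Weinberg, Phys. Rev. D {\bf 15}, 1958
(1977).

\bibitem{L3} L3 Collaboration, Phys. Lett. B {\bf 517}, 75 (2001).

\end{thebibliography}

\end{document}
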